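\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ee}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ai}{Ai}

\begin{document}

\title[Characteristic Polynomials of Sample Covariance Matrices]
{Characteristic Polynomials \\[+5pt] of Sample Covariance Matrices: \\[+5pt] A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of K\"osters' limit theorems for the second-order
correlation function of the characteristic polynomial of a complex or real
sample covariance matrix. An orthogonal expansion writes this function as a sum
of products of Laguerre polynomials, and a single Tauberian lemma then yields
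the sine, Airy and Bessel kernels.
\end{abstract}

\maketitle

\section{Introduction}

For unitarily invariant random matrices, the mean of a product of two
characteristic polynomials is governed by the same kernels as the local
eigenvalue statistics \cite{BH,SF}. \textsc{G\"otze} and \textsc{K\"osters}
\cite{GK} showed that the sine kernel persists for Wigner matrices with four
finite moments, and \textsc{K\"osters} \cite{Ko1} treated the following two
ensembles. In both, $X$ is an $n \times m$ matrix with independent and
identically distributed entries, and $\alpha := n-m \geq 0$.

\medskip

\textbf{Complex Sample Covariance Matrices.}
The real and imaginary parts of an entry are independent and have a common law
with mean $0$, variance $1/2$ and fourth moment $b<\infty$.
Here we put $\theta := 1$ and $b^* := 2(b-\tfrac34)$.

\medskip

\textbf{Real Sample Covariance Matrices.}
The entries are real, with mean $0$, variance $1$ and fourth moment $b<\infty$.
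Here we put $\theta := 2$ and $b^* := b-3$.

\medskip

In either case the object of study is the second-order correlation function
$$
f(n,m;x,y) := \ee \big( \det(X^*X-x) \det(X^*X-y) \big) \,,
$$
and all that we use about the law of the entries is
\begin{equation}
\label{moments}
\ee X_{ij} = 0 \,, \quad \ee |X_{ij}|^2 = 1 \,, \quad \ee X_{ij}^2 = \theta-1 \,, \quad
\ee \big( 1-|X_{ij}|^2 \big)^2 = b^*+\theta \,.
\end{equation}

The main result of \cite{Ko1} concerns the limit $n \to \infty$ with $\alpha$
fixed. In the complex case, the rescaled function $f$ tends to $\exp(b^*)$ times
the sine kernel in the bulk of the spectrum, the Airy kernel at the soft edge
and the Bessel kernel at the hard edge. In the real case, certain derivatives of
these kernels appear instead. We prove all six statements under the original
assumptions (Theorems \ref{bulk}, \ref{soft} and \ref{hard}), together with the
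generating function of \cite{Ko1} (Proposition \ref{gf}).

In \cite{Ko1}, ten coupled recursions are reduced to a single one, against which
the generating function is checked. Its coefficients are then evaluated by
contour integration, with a local expansion and a tail estimate for each region.
\textsc{K\"osters} \cite{Ko2} extended this analysis to $\alpha \to \infty$.
\textsc{Shcherbina} \cite{Sh} found another approach to the bulk and the soft
edges for complex matrices with symmetrically distributed entries. It rests on
Grassmann integration, the Harish-Chandra/Itzykson--Zuber formula and steepest
descent, and it also covers correlation functions of higher order.
We do not consider these extensions.

Our proof has two steps, and each handles the complex and the real case at once.
In Section~2 we expand the characteristic polynomial itself into orthogonal
random variables, so that $f$ can be read off without any recursion.
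The expansion is the bipartite version of one given by \textsc{Koehler} and
\textsc{Leung} \cite[Section~6]{KL}, who use it to study Wigner matrices away
from the spectrum. Its constant term is the formula for the mean characteristic
polynomial known from \textsc{Godsil} and \textsc{Gutman} \cite{GG} and
\textsc{Forrester} and \textsc{Gamburd} \cite{FG}. For related counting arguments
for moments of determinants, see \textsc{Beck}, \textsc{Lv} and
\textsc{Potechin} \cite{BLP}.

The resulting formula exhibits $f(n,m;x,x)$ as a sum of squares with regularly
varying weights. This positivity allows us, in Section~3, to replace contour
integration by a Tauberian argument, which needs the generating function at real
points only. Each of the three regions then comes down to an elementary limit
and a known integral. The argument follows the proof of Karamata's theorem in
\textsc{Feller} \cite[Section~XIII.5]{Fe}. Recovering a spectral projection from
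a heat kernel is a classical idea. For free fermions, bulk and edge kernels were
derived from the short-time heat kernel by \textsc{Dean}, \textsc{Le~Doussal},
\textsc{Majumdar} and \textsc{Schehr} \cite{DLMS}, and established rigorously
with semiclassical methods by \textsc{Deleporte} and \textsc{Lambert} \cite{DL}.

\bigskip

\section{Generating Functions}

We regard the rows and the columns of $X$ as the vertices of the complete
bipartite graph $K_{n,m}$, and the entries as attached to its edges.
Give a matching of $K_{k+\alpha,k}$ a factor $-1$ for each edge and a factor $x$
for each unmatched column. The sum over all matchings is
\begin{equation}
\label{matching}
P_k(x) := \sum_{r=0}^{k} (-1)^r \binom{k+\alpha}{r} \binom{k}{r} \, r! \, x^{k-r}
= (-1)^k \, k! \, L_k^{(\alpha)}(x) \,,
\end{equation}
where $L_k^{(\alpha)}$ is the Laguerre polynomial
(see Equation (5.1.6) in \textsc{Szeg\H{o}} \cite{Sz}).

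For an edge $e = ij$ and for an unoriented cycle
$C = i_1 j_1 i_2 j_2 \ldots i_l j_l$ ($l \geq 2$) of $K_{n,m}$, put
$$
Y_e := 1-|X_{ij}|^2 \,, \qquad
Y_C := -2 \re \big( X_{i_1j_1} \overline{X}_{i_2j_1} X_{i_2j_2} \cdots
X_{i_lj_l} \overline{X}_{i_1j_l} \big) \,.
$$
A \emph{configuration} $\Gamma$ is a set, possibly empty, of vertex-disjoint
edges and cycles. It covers equally many rows and columns, say $|\Gamma|$ of
each. Let $Y_\Gamma$ be the product of the variables belonging to its members.

\begin{lemma}
\label{expansion}
We have $\ee \, Y_\Gamma Y_{\Gamma'} = 0$ for $\Gamma \ne \Gamma'$, and
\begin{equation}
\label{exp}
\det(x - X^*X) = \sum_{\Gamma} Y_\Gamma \, P_{m-|\Gamma|}(x) \qquad (x \in \mathbb{C}) \,.
\end{equation}
\end{lemma}

\begin{proof}
By taking a Schur complement,
$$
\det(x - X^*X) = \det \begin{pmatrix} I_n & X \\ X^* & x I_m \end{pmatrix} .
$$
Expand the right-hand side over permutations and split these into cycles.
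A fixed row contributes $1$, a fixed column contributes $x$, and the
transposition along $e = ij$ contributes $-|X_{ij}|^2 = Y_e - 1$.
A longer cycle $C$ has even length, so its two orientations together contribute
$Y_C$. Now multiply out the factors $Y_e - 1$. Each resulting term consists of a
configuration $\Gamma$, with weight $Y_\Gamma$, and a matching of the remaining
vertices, weighted as in \eqref{matching}. This gives \eqref{exp}.

The members of a configuration are the connected components of its edge set.
Hence, if $\Gamma \ne \Gamma'$, some edge $ij$ is used by exactly one of them.
Then $Y_\Gamma Y_{\Gamma'}$ is a linear combination of $X_{ij}$,
$\overline{X}_{ij}$ and $1-|X_{ij}|^2$ whose coefficients are independent of
$X_{ij}$. The coefficients have degree at most four in each entry, so they are
integrable, and the mean is zero.
\end{proof}

To sum over configurations we use the exponential formula, in the following
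form. Suppose that weights multiply over components, and that the connected
objects on $i$ given rows and $j$ given columns have total weight
$i! \, j! \, c_{ij}$. Then all objects on these vertices have total weight
$i! \, j!$ times the coefficient of $u^i v^j$ in
$\exp \big( \sum_{k,l} c_{kl} u^k v^l \big)$.
(Distributing the vertices among $r$ components gives two multinomial
coefficients, whose denominators cancel the factorials of the components,
and forgetting the order of the components gives $1/r!$.)

\begin{proposition}
\label{exact}
Define $w_j$ by $\sum_{j \geq 0} w_j z^j := e^{b^*z} (1-z)^{-\theta}$.
Then, for $x,y \in \mathbb{C}$,
\begin{equation}
\label{sum}
\frac{f(n,m;x,y)}{n! \, m!} = \sum_{k=0}^{m} w_{m-k} \, \frac{P_k(x) P_k(y)}{(k+\alpha)! \, k!} \,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{moments}, $\ee Y_e^2 = b^*+\theta$ and
$\ee Y_C^2 = 2 + 2(\theta-1)^{2l} = 2\theta$.
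By independence, $\ee Y_\Gamma^2$ is the product of these numbers over the
members of $\Gamma$. For $l \geq 2$, there are $(l!)^2/(2l)$ cycles through
$l$ given rows and $l$ given columns. Since
$$
\exp \Big( (b^*+\theta) z + \sum_{l \geq 2} \frac{2\theta}{2l} \, z^l \Big)
= e^{b^*z} (1-z)^{-\theta} \,,
$$
the exponential formula with $z = uv$ yields
$$
\sum_{|\Gamma| = j} \ee Y_\Gamma^2 = \binom{n}{j} \binom{m}{j} (j!)^2 \, w_j
= \frac{n! \, m! \, w_j}{(n-j)! \, (m-j)!} \,.
$$
Now apply Lemma \ref{expansion} and put $k = m-j$.
\end{proof}

For complex Gaussian entries we have $w_j = 1$, and \eqref{sum} is the familiar
expression for $f$ as a Christoffel--Darboux kernel.
The Hille--Hardy formula (Theorem 5.1 in \cite{Sz}) states that, for $|z|<1$,
\begin{equation}
\label{hh}
\sum_{k=0}^{\infty} \frac{P_k(x) P_k(y)}{(k+\alpha)! \, k!} \, z^k
= \exp \Big( -\frac{(x+y)z}{1-z} \Big)
\sum_{k=0}^{\infty} \frac{(xyz)^k}{(k+\alpha)! \, k!} \, (1-z)^{-2k-\alpha-1} \,.
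\end{equation}

\begin{remark*}
This classical identity also follows from the exponential formula, by the
argument that \textsc{Foata} \cite{Fo} gave for Mehler's formula.
Superimpose two matchings, weighted with $x$ and with $y$ as in \eqref{matching}.
The components are alternating cycles (including double edges) and alternating
paths (including single vertices). Cycles contribute $1/l$ to $c_{ll}$ for
$l \geq 1$. Paths contribute $-(x+y)$ to $c_{ll}$ for $l \geq 1$, as well as
$c_{l+1,l} = 1$ and $c_{l,l+1} = xy$ for $l \geq 0$. With $z = uv$, the
generating function for pairs of matchings is therefore
$$
\frac{1}{1-z} \, \exp \Big( \frac{u + xyv - (x+y)z}{1-z} \Big) \,,
$$
and its terms of the form $u^\alpha z^k$ give \eqref{hh}.
\end{remark*}

Multiplying \eqref{hh} by $e^{b^*z}(1-z)^{-\theta}$, we recover
Propositions 2.2 and 2.3 of \cite{Ko1}:

\begin{proposition}
\label{gf}
For $x,y \in \mathbb{C}$ and $|z|<1$,
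\begin{multline*}
\sum_{m=0}^{\infty} \frac{f(m+\alpha,m;x,y)}{(m+\alpha)! \, m!} \, z^m \\
= \exp \Big( -\frac{(x+y)z}{1-z} + b^*z \Big)
\sum_{k=0}^{\infty} \frac{(xyz)^k}{(k+\alpha)! \, k!} \, (1-z)^{-2k-\alpha-1-\theta} \,.
\end{multline*}
\end{proposition}

\bigskip

\section{Outline of the Asymptotic Analysis}

For the rest of the paper the integer $\alpha \geq 0$ is fixed, $n = N$,
$m = N-\alpha$, and $N \to \infty$. The limits in the complex case will be
\begin{align*}
\mathbb{S}(\mu,\nu) &:= \frac{\sin \pi(\mu-\nu)}{\pi(\mu-\nu)} \,, \qquad
\mathbb{A}(\mu,\nu) := \frac{\ai(\mu)\ai'(\nu) - \ai'(\mu)\ai(\nu)}{\mu-\nu} \,, \\
\mathbb{J}_\alpha(\mu,\nu) &:= \frac{J_\alpha(\sqrt\mu) \sqrt\nu J_\alpha'(\sqrt\nu)
- \sqrt\mu J_\alpha'(\sqrt\mu) J_\alpha(\sqrt\nu)}{2(\mu-\nu)} \,.
\end{align*}
Let $D := (\mu-\nu)^{-1}(\partial_\nu - \partial_\mu)$ in the bulk and at the
soft edge, and $D := (\mu-\nu)^{-1}(\nu\partial_\nu - \mu\partial_\mu)$ at the
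hard edge. As in \cite{Ko1}, the limits in the real case will be
\begin{align*}
\widetilde{\mathbb{S}} := D\mathbb{S}
&= \frac{2\,\mathbb{S}(\mu,\nu) - 2\cos\pi(\mu-\nu)}{(\mu-\nu)^2} \,, \\
\widetilde{\mathbb{A}} := D\mathbb{A}
&= \frac{2\,\mathbb{A}(\mu,\nu) + (\mu+\nu)\ai(\mu)\ai(\nu) - 2\ai'(\mu)\ai'(\nu)}{(\mu-\nu)^2} \,, \\
\widetilde{\mathbb{J}}_\alpha := D\mathbb{J}_\alpha
&= \frac{(\mu+\nu)\,\mathbb{J}_\alpha(\mu,\nu)}{(\mu-\nu)^2} \\
&\quad - \frac{(\mu+\nu-2\alpha^2) J_\alpha(\sqrt\mu) J_\alpha(\sqrt\nu)
+ 2\sqrt{\mu\nu} \, J_\alpha'(\sqrt\mu) J_\alpha'(\sqrt\nu)}{4(\mu-\nu)^2} \,.
\end{align*}
All six kernels are extended to $\mu = \nu$ by continuity.

For $x \geq 0$ put
$\varphi_k(x) := x^{\alpha/2} e^{-x/2} P_k(x) / \sqrt{(k+\alpha)! \, k!}$,
with the convention $0^0 := 1$. We state the theorems for the normalized function
\begin{equation}
\label{F}
F_N(x,y) := (xy)^{\alpha/2} e^{-(x+y)/2} \, \frac{f(n,m;x,y)}{n! \, m!}
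= \sum_{k=0}^{m} w_{m-k} \, \varphi_k(x) \varphi_k(y) \,,
\end{equation}
where the last equality is \eqref{sum}. The prefactor
$(xy)^{\alpha/2} e^{-(x+y)/2}$ is the quantity $Z_N$ of \cite{Ko1}, except that
at the hard edge the exponential, which tends to $1$, is omitted there.

We compare $F_N$ with the corresponding sum with exponential weights.
By \eqref{hh} with $z = e^{-2h}$, $h > 0$, this sum is
\begin{equation}
\label{H}
\begin{split}
H_N(x,y;h) &:= \sum_{k=0}^{\infty} e^{2h(m-k)} \varphi_k(x) \varphi_k(y) \\
&\phantom{:}= \frac{e^{(2N-\alpha+1)h}}{2\sinh h} \,
\exp \Big( -\frac{x+y}{2} \coth h \Big) \, I_\alpha \Big( \frac{\sqrt{xy}}{\sinh h} \Big) \,,
\end{split}
\end{equation}
where $I_\alpha(r) = \sum_k (r/2)^{2k+\alpha}/((k+\alpha)! \, k!)$ is the
modified Bessel function. Recall that $I_\alpha(r) \sim e^r/\sqrt{2\pi r}$ as
$r \to +\infty$ (Section 7.23 in \textsc{Watson} \cite{Wa}), and note that
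$\coth h = \tanh(h/2) + 1/\sinh h$. Thus, if $h \to 0$ and $x,y \to \infty$, then
\begin{equation}
\label{Hasy}
H_N(x,y;h) \sim \frac{1}{(8\pi h \sqrt{xy})^{1/2}} \,
\exp \Big( 2Nh - \frac{x+y}{2} \tanh\frac{h}{2} - \frac{(\sqrt{x}-\sqrt{y})^2}{2\sinh h} \Big) \,.
\end{equation}

To pass from $H_N$ to $F_N$ we use the continuity theorem for moment generating
functions (\textsc{Curtiss} \cite{Cu}): if $\rho_N, \rho$ are finite positive
measures on $\mathbb{R}$, and the integrals $\int e^{ts} \rho_N(ds)$ are finite
and tend to $\int e^{ts} \rho(ds) < \infty$ for all $|t| < 1$, then
$\rho_N \to \rho$ weakly. (For $\rho \ne 0$, normalize to probability measures.
For $\rho = 0$, take $t = 0$.)

\begin{lemma}
\label{tauber}
Let $c = c_N$, $d = d_N > 0$ and $\ell = \ell_N \to \infty$ be real sequences.
For $\mu,\nu$ in a set $U \subset \mathbb{R}$, put $x := c + d\mu$ and
$y := c + d\nu$, and assume that $x,y \geq 0$ for large $N$.
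Suppose that for all $\mu,\nu \in U$ and $t > 0$,
\begin{equation}
\label{hyp}
\lim_{N \to \infty} d \, H_N \Big( x,y;\frac{t}{2\ell} \Big)
= \int_{-\infty}^{\infty} e^{ts} \, p(s;\mu,\nu) \, ds \,,
\end{equation}
where the integral is finite and
$2|p(s;\mu,\nu)| \leq p(s;\mu,\mu) + p(s;\nu,\nu)$. Then
$$
\lim_{N \to \infty} d \, \ell^{1-\theta} F_N(x,y) = e^{b^*} K_\theta(\mu,\nu) \,,
\qquad K_\theta(\mu,\nu) := \int_0^\infty s^{\theta-1} p(s;\mu,\nu) \, ds \,.
$$
\end{lemma}

\begin{proof}
Fix $\mu$, $\nu$ and a sign, and put $s_k := (m-k)/\ell$,
$$
a_k := d \, \big( \varphi_k(x) \pm \varphi_k(y) \big)^2 \geq 0 \,, \qquad
q(s) := p(s;\mu,\mu) + p(s;\nu,\nu) \pm 2p(s;\mu,\nu) \geq 0 \,.
$$
By \eqref{hyp}, $\sum_k a_k e^{ts_k} \to \int e^{ts} q(s) \, ds$ for all $t>0$.
Hence the measures $\rho_N := \sum_k a_k e^{s_k} \delta_{s_k}$ converge weakly to
$e^s q(s) \, ds$. The limit has no atoms, and the function
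$s^{\theta-1} e^{-s} \mathbf{1}_{\{s \geq 0\}}$ is bounded and continuous off $0$.
Therefore
\begin{equation}
\label{weak}
\sum_{k=0}^{m} a_k s_k^{\theta-1} \to \int_0^\infty s^{\theta-1} q(s) \, ds \,.
\end{equation}
Since $\theta \in \{1,2\}$, dominated convergence shows that
$$
w_j = \sum_{i=0}^{j} \frac{(b^*)^i}{i!} \, (j-i+1)^{\theta-1} \sim e^{b^*} j^{\theta-1}
\qquad (j \to \infty) \,.
$$
Given $\varepsilon > 0$, choose $j_0$ such that
$|w_j - e^{b^*} j^{\theta-1}| \leq \varepsilon j^{\theta-1}$ for $j > j_0$,
and let $M$ be the maximum of the left-hand side over $j \leq j_0$.
Then, for $\ell \geq 1$,
$$
\sum_{k=0}^{m} a_k \, \big| \ell^{1-\theta} w_{m-k} - e^{b^*} s_k^{\theta-1} \big|
\leq \varepsilon \sum_{k=0}^{m} a_k s_k^{\theta-1} + M \rho_N \big( [0,j_0/\ell] \big) \,.
$$
The last term tends to zero, because the limit of $\rho_N$ has no atom at $0$.
As $\varepsilon$ is arbitrary, \eqref{weak} gives
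$\ell^{1-\theta} \sum_{k \leq m} w_{m-k} a_k \to e^{b^*} \int_0^\infty s^{\theta-1} q(s) \, ds$.
Subtract the results for the two signs, divide by $4$ and use \eqref{F}.
\end{proof}

In each region, the inequality required of $p$ will be evident, since $p$ is
either a positive multiple of a cosine of $\mu-\nu$ or a product of the form
$\psi_s(\mu)\psi_s(\nu)$. To identify $K_\theta$, we will check that
\begin{equation}
\label{tail}
Dp(s;\mu,\nu) = \int_s^\infty p(\sigma;\mu,\nu) \, d\sigma \qquad (s \geq 0, \ \mu \ne \nu) \,.
\end{equation}
Evaluating \eqref{tail} at $s=0$, and integrating it over $s>0$, we get
\begin{equation}
\label{K}
K_1 = Dp \, \big|_{s=0} \qquad \text{and} \qquad K_2 = DK_1 \,,
\end{equation}
and these identities extend to $\mu = \nu$ by continuity. Here $D$ may be taken
outside the integral: for our three functions $p$, the derivatives occurring in
$Dp$ are $O(e^{-s})$ for $s \geq 0$, locally uniformly in $\mu$ and $\nu$.

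\bigskip

\section{Asymptotics in the Bulk of the Spectrum}

Near a point $N\xi$ with $0 < \xi < 4$, the natural unit of length is $1/g$,
where $g := \sqrt{\xi(4-\xi)}/(2\pi\xi)$ is the Mar\v{c}enko--Pastur density at $\xi$.

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{Ko1}}]
\label{bulk}
Let $\xi \in (0,4)$, $\mu,\nu \in \mathbb{R}$, $x := N\xi + \mu/g$ and
$y := N\xi + \nu/g$. Then
\begin{align*}
\lim_{N \to \infty} g^{-1} F_N(x,y) &= \exp(b^*) \, \mathbb{S}(\mu,\nu)
&& \text{in the complex case,} \\
\lim_{N \to \infty} (N\xi g^3)^{-1} F_N(x,y) &= \exp(b^*) \, \widetilde{\mathbb{S}}(\mu,\nu)
&& \text{in the real case.}
\end{align*}
\end{theorem}

\begin{proof}
Take $d := 1/g$, $\ell := N\xi g^2$ and $h := t/(2\ell)$.
Then $8\pi h\sqrt{xy} \to 4\pi t d^2$,
$$
2Nh - \frac{x+y}{2} \tanh\frac{h}{2} \to \frac{(4-\xi)t}{4\xi g^2} = \pi^2 t \,, \qquad
\frac{(\sqrt{x}-\sqrt{y})^2}{2\sinh h} \to \frac{(\mu-\nu)^2}{4t} \,.
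$$
By \eqref{Hasy} and the formula for the Fourier transform of a Gaussian,
$d \, H_N(x,y;h)$ tends to
$$
\frac{1}{\sqrt{4\pi t}} \exp \Big( \pi^2 t - \frac{(\mu-\nu)^2}{4t} \Big)
= \frac{1}{\pi} \int_0^\infty e^{t(\pi^2-\kappa^2)} \cos \big( \kappa(\mu-\nu) \big) \, d\kappa \,.
$$
This is \eqref{hyp} with $p = \cos(\kappa(\mu-\nu))/(2\pi\kappa)$ for
$s = \pi^2-\kappa^2 < \pi^2$, and $p = 0$ otherwise.
Both sides of \eqref{tail} equal $\sin(\kappa(\mu-\nu))/(\pi(\mu-\nu))$ for
$s < \pi^2$, and vanish otherwise. By \eqref{K}, $K_1 = \mathbb{S}$ and
$K_2 = \widetilde{\mathbb{S}}$, so Lemma \ref{tauber} gives both limits.
\end{proof}

\bigskip

\section{Asymptotics at the Soft Edge of the Spectrum}

Near the point $4N$, the natural unit of length is $d := 2^{4/3} N^{1/3}$.

\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{Ko1}}]
\label{soft}
Let $\mu,\nu \in \mathbb{R}$, $x := 4N + 2^{4/3} N^{1/3} \mu$ and
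$y := 4N + 2^{4/3} N^{1/3} \nu$. Then
\begin{align*}
\lim_{N \to \infty} 2^{4/3} N^{1/3} F_N(x,y) &= \exp(b^*) \, \mathbb{A}(\mu,\nu)
&& \text{in the complex case,} \\
\lim_{N \to \infty} 4 \, F_N(x,y) &= \exp(b^*) \, \widetilde{\mathbb{A}}(\mu,\nu)
&& \text{in the real case.}
\end{align*}
\end{theorem}

\begin{proof}
Take $\ell := d/4$ and $h := t/(2\ell) = 2t/d$. Since $d^3 = 16N$, we again have
$8\pi h\sqrt{xy} \sim 4\pi t d^2$ and
$(\sqrt{x}-\sqrt{y})^2/(2\sinh h) \to (\mu-\nu)^2/(4t)$.
From $\tanh(h/2) = h/2 - h^3/24 + O(h^5)$ we obtain
$$
2Nh - \frac{x+y}{2} \tanh\frac{h}{2} = \frac{Nh^3}{6} - \frac{(\mu+\nu) \, d \, h}{4} + o(1)
= \frac{t^3}{12} - \frac{(\mu+\nu)t}{2} + o(1) \,.
$$
By \eqref{Hasy}, $d \, H_N(x,y;h)$ therefore tends to
\begin{equation}
\label{airy}
\frac{1}{\sqrt{4\pi t}} \exp \Big( \frac{t^3}{12} - \frac{(\mu+\nu)t}{2} - \frac{(\mu-\nu)^2}{4t} \Big)
= \int_{-\infty}^{\infty} e^{ts} \ai(\mu+s) \ai(\nu+s) \, ds \,.
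\end{equation}
The identity \eqref{airy} is well known (see \textsc{Okounkov} \cite{Ok}).
To verify it, write the defining integral of the Airy function as
$$
e^{ts/2} \ai(\mu+s) = \frac{1}{2\pi} \int_{-\infty}^{\infty}
e^{-i\kappa s} \exp \big( \tfrac13 \zeta^3 - \mu\zeta \big) \, d\kappa \,,
\qquad \zeta := \tfrac12 t + i\kappa \,.
$$
Parseval's formula turns the right-hand side of \eqref{airy} into the Gaussian
integral
$\frac{1}{2\pi} \int \exp \big( \tfrac{1}{12} t^3 - \tfrac12 (\mu+\nu) t
- t\kappa^2 - i\kappa(\mu-\nu) \big) \, d\kappa$, which equals the left-hand side.

Thus \eqref{hyp} holds with $p = \ai(\mu+s)\ai(\nu+s)$.
Here $Dp = \mathbb{A}(\mu+s,\nu+s)$. This tends to $0$ as $s \to \infty$, and its
derivative in $s$ is $-p$ because $\ai''(r) = r\ai(r)$. So \eqref{tail} holds,
\eqref{K} gives $K_1 = \mathbb{A}$ and $K_2 = \widetilde{\mathbb{A}}$,
and Lemma \ref{tauber} applies.
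\end{proof}

\bigskip

\section{Asymptotics at the Hard Edge of the Spectrum}

Near the origin, the natural unit of length is $d := 1/(4N)$.

\begin{theorem}[{\cite[Theorems 6.1 and 6.3]{Ko1}}]
\label{hard}
Let $\mu,\nu \geq 0$, $x := \mu/(4N)$ and $y := \nu/(4N)$. Then
\begin{align*}
\lim_{N \to \infty} (4N)^{-1} F_N(x,y) &= \exp(b^*) \, \mathbb{J}_\alpha(\mu,\nu)
&& \text{in the complex case,} \\
\lim_{N \to \infty} (4N)^{-2} F_N(x,y) &= \exp(b^*) \, \widetilde{\mathbb{J}}_\alpha(\mu,\nu)
&& \text{in the real case.}
\end{align*}
\end{theorem}

\begin{proof}
Take $\ell := 4N$ and $h := t/(8N)$. Directly from \eqref{H},
$d \, H_N(x,y;h)$ tends to
$$
\frac{1}{t} \exp \Big( \frac{t}{4} - \frac{\mu+\nu}{t} \Big) \,
I_\alpha \Big( \frac{2\sqrt{\mu\nu}}{t} \Big)
= \frac14 \int_0^\infty e^{t(1-u)/4} J_\alpha(\sqrt{u\mu}) J_\alpha(\sqrt{u\nu}) \, du \,.
$$
The equality is Weber's second exponential integral (Section 13.31 in \cite{Wa}).
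Put $\psi(r) := J_\alpha(\sqrt{r})$. Then \eqref{hyp} holds with
$p = \psi(u\mu)\psi(u\nu)$ for $u = 1-4s > 0$, and $p = 0$ otherwise.

With $\chi(r) := r\psi'(r)$, Bessel's equation reads
$r\chi'(r) = \frac14(\alpha^2-r)\psi(r)$. Hence
$$
Dp = \frac{\psi(u\mu)\chi(u\nu) - \chi(u\mu)\psi(u\nu)}{\mu-\nu}
$$
has derivative $p/4$ in $u$, that is, derivative $-p$ in $s$.
It also vanishes at $u = 0$. So \eqref{tail} holds, \eqref{K} gives
$K_1 = \mathbb{J}_\alpha$ and $K_2 = \widetilde{\mathbb{J}}_\alpha$,
and Lemma \ref{tauber} completes the proof.
\end{proof}

\bigskip

\end{document}
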